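\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\MOm}{\mathcal{M}_{\Theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\dvol}{\frac{\omega^n}{n!}}
\newcommand{\dvolphi}{\frac{\omega_{\phi}^n}{n!}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bl}{\bar{l}}
\newcommand{\bm}{\bar{m}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
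\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A direct proof of local uniqueness for zeroes of the Cahen-Gutt moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
La Fuente-Gravy proved that a K\"ahler metric with non-negative Ricci tensor at which the Cahen-Gutt moment map vanishes is locally unique in its K\"ahler class, up to the reduced automorphism group. We give a short proof of this theorem. Differentiating the curvature tensor with respect to the K\"ahler potential yields a two-term formula for the linearised equation, whose kernel can then be read off. The standard elliptic estimate and the inverse function theorem in finite dimension finish the argument. We use neither the moment map property nor any variation of the complex structure.
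\end{abstract}

\noindent {\footnotesize {\bf Keywords:} Cahen-Gutt moment map, K\"ahler metrics, Local uniqueness, Closed star products.}

\tableofcontents

\section{Introduction}

Several curvature quantities are moment maps for actions of infinite dimensional groups, the scalar curvature of K\"ahler metrics being a familiar case \cite{Don,Fuj}. Cahen and Gutt \cite{CG} found another one, denoted $\mu$, for the action of Hamiltonian diffeomorphisms on symplectic connections.

Fix a closed connected K\"ahler manifold $(M,\omega,J)$, and let $\MOm$ be the space of K\"ahler forms in the class $\Theta:=[\omega]$. La Fuente-Gravy \cite{LF} evaluated $\mu$ on the Levi-Civita connection of each element of $\MOm$, and studied the resulting squared $L^2$-norm $\F:\MOm\to\R$. His main result is the following one, in which $H_0(M,J)$ denotes the reduced automorphism group.

\begin{theoremintro}[La Fuente-Gravy \cite{LF}]\label{thm:main}
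Let $(M,\omega,J)$ be a closed K\"ahler manifold with $Ric\geq 0$ and $\F(\omega)=0$. Then $\omega$ has an open neighbourhood $U$ in $\MOm$ such that
$$\F^{-1}(0)\cap U=\{f^*\omega \ |\ f\in H_0(M,J)\}\cap U.$$
\end{theoremintro}

The proof in \cite{LF} has four stages. Moser's isotopy turns a variation of $\omega$ into a variation of $J$. The Levi-Civita map carries this variation to the space of symplectic connections, where the theorem of Cahen and Gutt expresses the linearisation $D$ of $\mu$ through a symplectic form. The pull-back of that form is shown to satisfy a non-degeneracy condition when $Ric\geq0$. Finally, the implicit function theorem is applied in Sobolev spaces to $d\F$, an operator of order twelve.

The closest later work is that of Futaki and Ono \cite[Section 4]{FO}; see also the survey \cite{FL}. On the way to a reductivity theorem, they recast the second and third stages in holomorphic coordinates. They write the quadratic form of the linearisation as a difference of two squares and find its kernel when $Ric\geq 0$. Their argument still rests on the theorem of Cahen and Gutt and on the differential of the Levi-Civita map.

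We keep $J$ fixed and work only with K\"ahler potentials. The first three stages are replaced by a one-page pointwise computation. At a zero of $\F$ it gives
\begin{equation}\label{eq:intro}
D\psi=2\left(R_{i\bj}\,\psi_{jk}-\psi_{ik\bj j}\right)_{,\bi\bk},
\end{equation}
where $R_{i\bj}$ is the Ricci tensor and the other indices denote covariant derivatives. If $Ric\geq0$, both terms define non-negative operators, and it follows that $\ker D$ consists of the functions with holomorphic gradient. The fourth stage is replaced by two short observations. A small solution is determined by its projection on $\ker D$, and the orbit of $\omega$ already realises every small projection. Beyond elementary K\"ahler geometry, the only input is the $L^2$-estimate for linear elliptic operators.

The contribution of this note is the shorter route. The description of $\ker D$ is due to La Fuente-Gravy, and the integrated form of \eqref{eq:intro} agrees, after a Bochner formula, with the quadratic form of Futaki and Ono. Our computation is modelled on the classical one for the scalar curvature \cite{Cal1}. The last step is a standard slice argument. Local uniqueness results of the same kind are known for extremal metrics \cite{Cal2} and for coefficients of the Bergman kernel \cite{LT,LS}.

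The motivation in \cite{LF} comes from deformation quantization. Each K\"ahler form, with its Levi-Civita connection $\nabla$, determines a Fedosov star product $*_{\nabla,0}$ \cite{Fed1}. In the last section we recall how Theorem \ref{thm:main} gives the following consequence.

\begin{theoremintro}[La Fuente-Gravy \cite{LF}]\label{thm:star}
Let $(M,\omega,J)$ be a closed K\"ahler manifold with $Ric\geq0$, such that $*_{\nabla,0}$ is closed up to order $3$. For every $\widetilde\omega\in\MOm$ close enough to $\omega$ whose star product $*_{\widetilde\nabla,0}$ is closed up to order $3$, some $f\in H_0(M,J)$ induces an isomorphism
$$f^*:(C^{\infty}(M)[[\nu]],*_{\widetilde{\nabla},0})\longrightarrow(C^{\infty}(M)[[\nu]],*_{\nabla,0}).$$
\end{theoremintro}

\section{The moment map on a K\"ahler manifold}

\subsection{Notation}

Throughout, $M$ is closed and connected of complex dimension $n$, and $C^\infty(M)$ is the space of real smooth functions. We write $g:=\omega(\cdot,J\cdot)$ and $\omega=\sqrt{-1}\,g_{i\bj}\,dz^i\wedge d\bar z^j$. The Christoffel symbols and the curvature are
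$$\Gamma^l_{ik}=g^{l\bar q}\,\partial_i g_{k\bar q},\qquad R_{ik}^{jl}=-g^{j\bar q}\,\partial_{\bar q}\Gamma^l_{ik},\qquad R_i^j=R_{ik}^{jk},\qquad s=R_i^i .$$

Tensor identities are written at a point where $g_{i\bj}=\delta_{ij}$, with summation over repeated indices. Thus $R_{ik}^{jl}=R_{i\bj k\bl}$ and $R_i^j=R_{i\bj}$. Indices attached to a function, or placed after a comma, are covariant derivatives taken from left to right. For instance $\psi_{ik\bj}=\nabla_{\bj}\nabla_k\nabla_i\psi$. We set $\Box\psi:=\psi_{k\bk}$.

We use three standard rules.
\begin{itemize}
\item[(a)] Two consecutive derivatives of the same type commute, and $\psi_{i\bj}=\psi_{\bj i}$ for functions.
\item[(b)] (Ricci identity.) For a $1$-form $\alpha$,
$$\alpha_{k,i\bj}-\alpha_{k,\bj i}=R_{i\bj k\bm}\,\alpha_m,\qquad \alpha_{\bk,i\bj}-\alpha_{\bk,\bj i}=-R_{i\bj m\bk}\,\alpha_{\bm}.$$
For a general tensor there is one such term for each index.
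\item[(c)] (Bianchi identities.) $R_{i\bj k\bl}$ is symmetric in $i,k$ and in $\bj,\bl$, and $R_{i\bj k\bl,\bm}$ is symmetric in $\bj,\bl,\bm$. Hence $R_{i\bj k\bl,\bk}=R_{i\bj,\bl}$ and $R_{i\bj,\bi}=s_{\bj}$.
\end{itemize}

\subsection{The Cahen-Gutt function}

Let $\{e_p\}$ be a real frame and define $\{e^p\}$ by $\omega(e_p,e^q)=\delta_p^q$. Put $\underline R(X,Y,Z,W):=\omega(R(X,Y)Z,W)$. Before normalisation, the Cahen-Gutt moment map \cite{CG} is the function
\begin{multline*}
\tmu:=(\nabla^2_{(e_p,e_q)}Ric)(e^p,e^q)-\tfrac12\,Ric(e_p,e_q)\,Ric(e^p,e^q)\\
+\tfrac14\,\underline R(e_p,e_q,e_r,e_t)\,\underline R(e^p,e^q,e^r,e^t).
\end{multline*}
This expression is all that we need from \cite{CG}. We write $\tmu(\omega)$ for its value at the Levi-Civita connection of $g$.

If the frame is orthonormal, then $e^p=Je_p$. Since $J$ is parallel and preserves $Ric$ and $\underline R$, the contracted Bianchi identity gives, with Riemannian norms,
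$$\tmu(\omega)=\tfrac12\tr_g\nabla^2 Scal-\tfrac12|Ric|^2+\tfrac14|R|^2 .$$
Now $\tr_g\nabla^2=2\Box$, $Scal=2s$, $|Ric|^2=2R_i^jR_j^i$ and $|R|^2=4R_{ik}^{jl}R_{jl}^{ik}$. Therefore
\begin{equation}\label{eq:mu}
\tmu(\omega)=2\,\Box s-R_i^jR_j^i+R_{ik}^{jl}R_{jl}^{ik}.
\end{equation}
The {\bf normalised moment map} $\mu(\omega)$ is $\tmu(\omega)$ minus its mean value with respect to $\omega^n$.

\section{A Calabi type functional and its zeroes}

\subsection{The functional}

Call $\phi\in C^\infty(M)$ a {\bf potential} if $\omega_\phi:=\omega+\ddb\phi$ is positive. Potentials form a convex set. By the $\partial\bar\partial$-lemma, $\phi\mapsto\omega_\phi$ identifies $\MOm$ with an open subset of the Fr\'echet space $C_0^\infty(M)$ of functions with zero mean for $\omega^n$.

\begin{defi}
The functional $\F:\MOm\to\R$ is given by
$$\F(\omega_\phi):=\int_M\mu(\omega_\phi)^2\,\dvolphi .$$
\end{defi}

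So $\F(\omega_\phi)=0$ exactly when $\tmu(\omega_\phi)$ is constant.

The group $H_0(M,J)$ is the connected group of biholomorphisms whose Lie algebra consists of the real holomorphic vector fields of the form $\grad F+J\grad H$, with $F,H\in C^\infty(M)$. Let $\Orb\subset\MOm$ be the orbit of $\omega$ under this group. We have $\tmu(f^*\omega)=f^*\tmu(\omega)$ for every biholomorphism $f$. Hence, if $\omega$ is a zero of $\F$, so is every point of $\Orb$.

\subsection{The linearised operator}

For a potential $\phi$ and $\psi\in C^\infty(M)$, set
$$D^\phi\psi:=\frac{d}{dt}\Big|_{0}\tmu(\omega_{\phi+t\psi}),\qquad D:=D^0 .$$
To compute $D$, fix $\psi$ and denote by a dot the derivative at $t=0$ along $\omega_{t\psi}$. Thus $\dot g_{i\bj}=\psi_{i\bj}$ and $\dot g^{j\bm}=-\psi_{m\bj}$. For a tensor $T$ depending on the metric, put
$$\delta T:=\dot T-\psi_m\,T_{,\bm}.$$
The operation $\delta$ obeys the Leibniz rule and commutes with the contraction of an upper and a lower index. Its advantage is that the variations we need involve $\psi$ only through the tensor $\psi_{ik}$.

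\begin{lemma}\label{lem:var}
We have
$$\delta R_{ik}^{jl}=-\psi_{ik\bj\bl}\qquad\textrm{and}\qquad \delta(\Box s)=\Box(\delta s)+(s_{\bi}\,\psi_{ik})_{,\bk}.$$
\end{lemma}

\begin{proof}
By (b), the variation of the connection is $\dot\Gamma^l_{ik}=\psi_{k\bl i}=\psi_{ik\bl}-R_{i\bl k\bm}\psi_m$. Hence
$$\dot R_{ik}^{jl}=-\psi_{m\bj}R_{i\bm k\bl}-\left(\psi_{ik\bl}-R_{i\bl k\bm}\psi_m\right)_{,\bj}=-\psi_{ik\bj\bl}+\psi_mR_{i\bj k\bl,\bm},$$
by (a) and (c). This is the first formula.

Next, (a) gives $s_{\bm k\bk}=(\Box s)_{\bm}$, so that
\begin{align*}
\delta(\Box s)&=\Box\dot s-\psi_{m\bk}\,s_{\bm k}-\psi_m(\Box s)_{\bm},\\
\Box(\delta s)&=\Box\dot s-(\psi_{mk}\,s_{\bm})_{,\bk}-\psi_{m\bk}\,s_{\bm k}-\psi_m(\Box s)_{\bm}.
\end{align*}
Subtracting gives the second formula.
\end{proof}

\begin{prop}\label{prop:D}
On any K\"ahler manifold, with $\tmu=\tmu(\omega)$,
\begin{equation}\label{eq:D}
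D\psi=\psi_m\,\tmu_{\bm}+2\left(R_{i\bj}\,\psi_{jk}-\psi_{ik\bj j}\right)_{,\bi\bk}.
\end{equation}
In particular $D$ is elliptic of order $6$, with leading term $-2\,\Box^3$.
\end{prop}

\begin{proof}
Taking traces in Lemma \ref{lem:var} gives $\delta R_i^j=-\psi_{ik\bj\bk}$ and $\delta s=-\psi_{ik\bi\bk}$. Applying $\delta$ to \eqref{eq:mu}, we get
\begin{equation}\label{eq:step1}
\tfrac12\,\delta\tmu=-\Box(\psi_{ik\bi\bk})+(s_{\bi}\,\psi_{ik})_{,\bk}+R_{j\bi}\,\psi_{ik\bj\bk}-R_{j\bi l\bk}\,\psi_{ik\bj\bl}.
\end{equation}
We compare the first term with $\psi_{ik\bj j\bi\bk}$, by moving the derivative $j$ two places to the right. Rule (b), applied to the tensors $\psi_{ik\bj}$ and $\psi_{ik\bj\bi}$, gives
\begin{align*}
\psi_{ik\bj j\bi}&=\psi_{ik\bj\bi j}+R_{j\bi k\bm}\,\psi_{im\bj}+\left[R_{j\bm}\,\psi_{mk\bj}-R_{m\bi}\,\psi_{ik\bm}\right],\\
\psi_{ik\bj\bi j\bk}&=\psi_{ik\bj\bi\bk j}+\left[R_{j\bm}\,\psi_{im\bj\bi}-R_{m\bk}\,\psi_{ik\bm\bi}\right].
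\end{align*}
Both brackets vanish, as one sees by renaming the summation indices. Also $\psi_{ik\bj\bi\bk j}=\Box(\psi_{ik\bi\bk})$ by (a). Apply $\nabla_{\bk}$ to the first line, and use the second line and (c):
\begin{equation}\label{eq:step2}
\psi_{ik\bj j\bi\bk}=\Box(\psi_{ik\bi\bk})+R_{j\bi,\bk}\,\psi_{ik\bj}+R_{j\bi l\bk}\,\psi_{ik\bj\bl}.
\end{equation}
When we add \eqref{eq:step1} and \eqref{eq:step2}, the terms with $\Box$ and with the full curvature tensor cancel. Since $s_{\bi}=R_{j\bi,\bj}$, what remains is
$$\tfrac12\,\delta\tmu+\psi_{ik\bj j\bi\bk}=\left(s_{\bi}\,\psi_{ik}+R_{j\bi}\,\psi_{ik\bj}\right)_{,\bk}=\left(R_{j\bi}\,\psi_{ik}\right)_{,\bj\bk}.$$
As $\delta\tmu=D\psi-\psi_m\tmu_{\bm}$, this is \eqref{eq:D}.
\end{proof}

The formula also recovers the known fact that the normalising constant depends only on $\Theta$.

\begin{cor}\label{cor:mean}
The mean value $\mu_0$ of $\tmu(\omega_\phi)$ with respect to $\omega_\phi^n$ is independent of $\phi$. Hence the zeroes of $\F$ are the solutions of $\tmu(\omega_\phi)=\mu_0$.
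\end{cor}

\begin{proof}
The total volume is constant on $\MOm$. The last term of \eqref{eq:D} is a divergence, so
$$\frac{d}{dt}\Big|_0\int_M\tmu(\omega_{t\psi})\,\omega_{t\psi}^n=\int_M\left(\psi_m\tmu_{\bm}+\tmu\,\Box\psi\right)\omega^n=0 .$$
This holds with any point of the convex set $\MOm$ in place of $\omega$.
\end{proof}

Let
$$\K:=\{\kappa\in C^\infty(M)\ |\ \kappa_{ik}=0\textrm{ for all }i,k\}.$$
This is the space of real functions whose gradient is a real holomorphic vector field. It contains the constants.

\begin{prop}\label{prop:ker}
If $\F(\omega)=0$ and $Ric\geq0$, then $\ker D=\K$.
\end{prop}

\begin{proof}
Since $\tmu$ is constant, \eqref{eq:D} reduces to \eqref{eq:intro}. So $\K\subset\ker D$, and integration by parts gives
$$\int_M\psi\,D\psi\,\dvol=2\int_M\left(R_{i\bj}\,\psi_{jk}\,\overline{\psi_{ik}}+\psi_{ik\bj}\,\overline{\psi_{ik\bj}}\right)\dvol .$$
Both terms on the right are non-negative. If $D\psi=0$, it follows that $\psi_{ik\bj}=0$. Then
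$$\int_M\psi_{ik}\,\overline{\psi_{ik}}\,\dvol=-\int_M\psi_{ik\bk}\,\psi_{\bi}\,\dvol=0,$$
and $\psi\in\K$.
\end{proof}

\begin{ex}
Suppose that $R_{i\bj k\bl}=c\,(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$ for a constant $c$. Then $\psi_{ik\bi\bk}=\Box^2\psi+(n+1)c\,\Box\psi$, and \eqref{eq:step1} becomes
$$D=-2\,\Box\,\big(\Box+(n+1)c\big)\big(\Box-(n-1)c\big).$$
On a flat torus the kernel consists of the constants. On $\C P^n$ it is spanned by the constants and the first eigenfunctions of the Laplacian.
\end{ex}

\subsection{Local structure of $\F^{-1}(0)$}

By Proposition \ref{prop:ker}, Theorem \ref{thm:main} is a consequence of the following more precise statement.

\begin{theorem}\label{thm:local}
Assume that $\F(\omega)=0$ and $\ker D=\K$. Then $\omega$ has a neighbourhood $U$ in $\MOm$, open for the $C^6$-topology on potentials, such that $\F^{-1}(0)\cap U=\Orb\cap U$. Moreover, this set is a smooth graph over an open subset of the finite dimensional space $\K\cap C^\infty_0(M)$.
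\end{theorem}

All norms below are taken with respect to the fixed metric $g$, and $H^6$ is the Sobolev space of order $6$. We use the following standard fact \cite[Appendix]{Bes}. A linear elliptic operator $D$ of order $6$ with smooth coefficients on a closed manifold has finite dimensional kernel, and there is a constant $C_1$ such that
\begin{equation}\label{eq:ell}
\|\psi\|_{H^6}\leq C_1\|D\psi\|_{L^2}\qquad\textrm{for all smooth $\psi$ that are $L^2$-orthogonal to }\ker D.
\end{equation}
Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker D$.

\begin{lemma}\label{lem:unique}
There is $\epsilon>0$ with the following property. If two potentials $\phi_0,\phi_1$ of $C^6$-norm less than $\epsilon$ satisfy $\tmu(\omega_{\phi_0})=\tmu(\omega_{\phi_1})$ and $\Pi\phi_0=\Pi\phi_1$, then $\phi_0=\phi_1$.
\end{lemma}

\begin{proof}
In a chart, \eqref{eq:mu} shows that $\tmu(\omega_\phi)$ is a smooth function of the point and of the derivatives of $\phi$ of order at most $6$. The same is then true of the coefficients of $D^\phi$. As $M$ is compact, there is a constant $C_2$ such that
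$$\|(D-D^\phi)\psi\|_{L^2}\leq C_2\,\|\phi\|_{C^6}\,\|\psi\|_{H^6}$$
for all $\psi$, whenever $\|\phi\|_{C^6}$ is small enough. Choose $\epsilon$ so that this applies for $\|\phi\|_{C^6}<\epsilon$, and so that $C_1C_2\,\epsilon<1$.

Put $\psi:=\phi_1-\phi_0$. By hypothesis, $\Pi\psi=0$ and
$$\int_0^1D^{\phi_0+t\psi}\psi\,dt=\tmu(\omega_{\phi_1})-\tmu(\omega_{\phi_0})=0 .$$
Therefore \eqref{eq:ell} gives
$$\|\psi\|_{H^6}\leq C_1\Big\|\int_0^1(D-D^{\phi_0+t\psi})\psi\,dt\Big\|_{L^2}\leq C_1C_2\,\epsilon\,\|\psi\|_{H^6},$$
which forces $\psi=0$.
\end{proof}

\begin{lemma}\label{lem:orbit}
There is a smooth map $\Phi:\K\to C^\infty(M)$ such that $\Phi(0)=0$, $d\Phi_0(\kappa)=\kappa$ and $\omega_{\Phi(\kappa)}\in\Orb$ for all $\kappa\in\K$.
\end{lemma}

\begin{proof}
For $\kappa\in\K$, let $f^\kappa_t\in H_0(M,J)$ be the flow of $\frac12\grad\kappa$. The Lie derivative of $\omega$ along this field is $\ddb\kappa$. As $f_t^\kappa$ is holomorphic, $\frac{d}{dt}(f_t^\kappa)^*\omega=\ddb(\kappa\circ f_t^\kappa)$. Thus
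$$(f_1^\kappa)^*\omega=\omega_{\Phi(\kappa)},\qquad\textrm{where}\quad\Phi(\kappa):=\int_0^1\kappa\circ f^\kappa_t\,dt .$$
The space $\K$ is finite dimensional, since it lies in the kernel of the elliptic operator $\kappa\mapsto\kappa_{ik\bi\bk}$. Flows depend smoothly on parameters, so $\Phi(\kappa)(x)$ is smooth in $(\kappa,x)$. Finally, $\Phi(r\kappa)=r\int_0^1\kappa\circ f^\kappa_{rt}\,dt$ for $r\in\R$, which gives $\Phi(0)=0$ and $d\Phi_0(\kappa)=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\epsilon$ and $\Phi$ from the two lemmas. Since $\ker D=\K$, the map $\Pi\circ\Phi$ sends the finite dimensional space $\K$ to itself. It fixes $0$ and its differential there is the identity, so it has a smooth local inverse. Composing this inverse with $\Phi$, we obtain an open neighbourhood $W$ of $0$ in $\K$ and a smooth map $\Psi:W\to C^\infty(M)$ such that
$$\Pi\Psi(w)=w,\qquad\|\Psi(w)\|_{C^6}<\epsilon,\qquad\omega_{\Psi(w)}\in\Orb\qquad\textrm{for all }w\in W.$$
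Define
$$U:=\{\omega_\phi\in\MOm\ |\ \phi\in C_0^\infty(M),\ \|\phi\|_{C^6}<\epsilon,\ \Pi\phi\in W\}.$$
This set contains $\omega$ and is open for the $C^6$-topology.

We have seen that $\Orb\subset\F^{-1}(0)$. Conversely, let $\omega_\phi\in U$ be a zero of $\F$. The potentials $\phi$ and $\Psi(\Pi\phi)$ have $C^6$-norm less than $\epsilon$ and the same image under $\Pi$. By Corollary \ref{cor:mean}, both solve $\tmu=\mu_0$. Lemma \ref{lem:unique} gives $\phi=\Psi(\Pi\phi)$, so $\omega_\phi\in\Orb$.

As $\K$ contains the constants, $\Psi(w)$ and $w$ have the same mean. The zeroes of $\F$ in $U$ are therefore exactly the forms $\omega_{\Psi(w)}$ with $w\in W\cap C_0^\infty(M)$. This is the required graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:ker} gives $\ker D=\K$, so Theorem \ref{thm:local} applies. A set that is open for the $C^6$-topology is also open for the Fr\'echet topology of $\MOm$.
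\end{proof}

\begin{rem}
It is also shown in \cite{LF} that the critical points of $\F$ near $\omega$ lie in $\Orb$. The argument above covers this as well. Critical points are the solutions of
$$2(D^\phi)^*\mu(\omega_\phi)+\Box_\phi\big(\mu(\omega_\phi)^2\big)=0,$$
where the adjoint and $\Box_\phi$ are taken with respect to $\omega_\phi$. This equation has order $12$ and holds on $\Orb$. Its linearisation at the zero $\omega$ is the elliptic operator $2D^*D$, whose kernel is $\ker D$. So the proofs of Lemma \ref{lem:unique} and Theorem \ref{thm:local} apply to it, with $12$ in place of $6$.
\end{rem}

\section{Deformation quantization}

Fedosov \cite{Fed1} associates to a symplectic form $\omega$ and a symplectic connection $\nabla$ an associative product $*_{\nabla,0}$ on $C^\infty(M)[[\nu]]$, whose commutator is $[F,H]_*=\nu\{F,H\}+O(\nu^2)$. The product is {\bf closed up to order $3$} (compare \cite{CFS}) if $\int_M[F,H]_*\,\omega^n=O(\nu^4)$ for all $F,H\in C^\infty(M)$.

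We quote two known facts, neither of which was used for Theorem \ref{thm:main}.
\begin{enumerate}
\item The construction is natural: a diffeomorphism that intertwines the symplectic forms and the connections induces an isomorphism of the star products \cite{Fed1}.
\item There is a series $\rho=1+a\nu^2\tmu+O(\nu^3)$, with $a$ a non-zero universal constant, such that $\int_M[F,H]_*\,\rho\,\omega^n=0$ for all $F,H$. This trace density was computed by Fedosov \cite{Fed2}, and its second coefficient was identified with the moment map in \cite{LF}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:star}]
By the second fact,
$$\int_M[F,H]_*\,\omega^n=-a\nu^3\int_M\{F,H\}\,\tmu\,\omega^n+O(\nu^4)=-a\nu^3\int_MF\,\{H,\tmu\}\,\omega^n+O(\nu^4).$$
So closedness up to order $3$ is equivalent to $\tmu$ being constant, and both $\omega$ and $\widetilde\omega$ are zeroes of $\F$. If $\widetilde\omega$ lies in the neighbourhood given by Theorem \ref{thm:main}, then $f^*\widetilde\omega=\omega$ for some $f\in H_0(M,J)$. This $f$ is an isometry between the two K\"ahler metrics, so it intertwines their Levi-Civita connections. The first fact then gives the isomorphism.
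\end{proof}

\end{document}
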